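\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bK}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Sol}{\mathrm{Sol}^{\hbar}_S}
\newcommand{\DR}{\mathrm{DR}_S}
\newcommand{\dR}{\mathrm{dR}}
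\newcommand{\SQ}{\mathrm{SQ}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\cHom}{\mathrm R\mathcal Hom}
\newcommand{\Rlim}{\operatorname*{Rlim}}
\newcommand{\musupp}{\mu\mathrm{supp}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}

\title{$\hbar$-Riemann--Hilbert correspondence:\\
a counterexample and a short proof of a corrected form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuwagaki stated an equivalence between summable $\hbar$-differential equations and sheaf quantizations. We show that the statement is false: a rank one local system on $\bC^\times$, extended by zero, lies outside the image. We then give a short proof of a corrected equivalence, in which summability is imposed on stalks and coherence is dropped. For flat $\hbar$-connections without poles, the solution functor is fully faithful with no summability hypothesis, even at turning points.
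\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Two quantizations}
A Lagrangian subvariety of a holomorphic cotangent bundle $T^*M$ can be quantized by a differential equation with a small parameter $\hbar$. Following Tamarkin~\cite{Tam}, it can also be quantized by a sheaf on $M\times\bC_t$. Building on the work of D'Agnolo--Kashiwara~\cite{DK}, Kuwagaki constructed a contravariant functor between the two quantizations,
\begin{equation}\label{eq:original}
\Sol\colon D^b_{\mathrm{sum}}(\cD^{\mathrm{de},\Lambda_0}_{M\times S})\longrightarrow \SQ_S(T^*M),
\end{equation}
where $S$ is a sectorial domain for $\hbar$. The main theorem of \cite{Kuw} asserts that \eqref{eq:original} is an equivalence. The argument stratifies $M$, resolves singularities, and compares meromorphic connections with sheaves on real blow-ups.

We set out to simplify that argument. However, the theorem cannot be proved at its stated strength, because it is false. The function $x^{1/\sqrt\hbar}$ has a monodromy that is allowed on the sheaf side, but its order at $x=0$ is unbounded as $\hbar\to0$. This defeats the meromorphic extension used in \cite[\S14.4]{Kuw}. Once meromorphic extension is given up, the correspondence follows from the Poincar\'e lemma and Gronwall's inequality.

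\subsection{Main players}
Let $S$ be an acute sectoroid. We denote by $R$ the ring of holomorphic functions of $\hbar\in S$ with subexponential growth, modulo those decaying faster than every exponential. Allowing holomorphic dependence on $M$ gives a sheaf $\cO$, and we set $\cD:=\cO\otimes_{\cO_M}\cD_M$. These are the rings $\cO^{\mathrm{se},\Lambda_0}$ and $\cD^{\mathrm{se},\Lambda_0}$ of \cite{Kuw}, pushed forward along $S$.

The sheaf side is an equivariant Tamarkin category $\Sh_S(M)$ over $R$. As in \cite{Kuw}, a sheaf quantization is an object with perfect stalks whose non-conic microsupport is an algebraic Lagrangian. We make one adjustment to the ambient category, explained in Remark~\ref{rem:compatible}.

The differential equation side is a full subcategory $D_{\mathrm{ps}}(\cD)$ of the derived category of $\cD$-modules. Its objects, called \emph{pointwise summable}, are the complete complexes whose stalks are trivial connections up to negligible objects.

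\subsection{Main results}
We begin with the negative result.

\begin{theorem}\label{thm:counter}
Let $M=\bC$ and $S=\{|\hbar|<1,\ |\arg\hbar|<\pi/4\}$. Let $\cF$ be the sheaf quantization obtained by extending by zero the rank one local system on $\bC^\times$ with monodromy $\exp(2\pi i/\sqrt\hbar)$.
\begin{enumerate}
\item The object $\cF$ is not in the essential image of \eqref{eq:original}, even up to direct summands.
\item It stays outside the image if moderate growth is defined by uniform estimates instead of the tensor product of \cite[\S4.8]{Kuw}, meromorphic connections being free over $\cO(*0)$ near $0$.
\item The functor $\Sol$ is not full on any full triangulated subcategory containing $\cO$, $\cO(*0)$ and $\cO(*0)\,x^{1/\sqrt\hbar}$.
\end{enumerate}
\end{theorem}

Parts 2 and 3 rule out the two obvious repairs. Our replacement, and our main theorem, is the following.

\begin{theorem}\label{thm:main}
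For every complex manifold $M$ and every acute sectoroid $S$, the de Rham functor is an exact $R$-linear equivalence
\[
\DR\colon D_{\mathrm{ps}}(\cD)\xrightarrow{\ \sim\ }\Sh_S(M).
\]
It restricts to an equivalence between the holonomic objects and $\SQ_S(T^*M)$.
\end{theorem}

In the absence of poles, we recover the correspondence with the original functor and honest connections. Call a flat connection $\hbar d+\Omega$ \emph{bounded} if $\Omega$ stays bounded as $\hbar\to0$. The flat $\hbar$-connections over $\cO^{\mathrm{ce},\Lambda_0}$ of \cite{Kuw} are all bounded, whether or not they are summable.

\begin{theorem}\label{thm:conn}
The functor $\Sol$ is fully faithful on the complexes that lie locally in the triangulated hull of bounded connections. It gives an anti-equivalence between the complexes lying locally in the triangulated hull of the exponential modules $\cE^{\alpha/\hbar}$, with $\alpha$ holomorphic, and the objects of $\Sh_S(M)$ lying locally in that of the corresponding sheaf quantizations $S_\alpha$.
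\end{theorem}

The proofs of Theorems~\ref{thm:main} and~\ref{thm:conn} use no result of \cite{Kuw}. They involve no stratification, resolution of singularities, formal classification, real blow-up of $M$, or Verdier duality.

\begin{remark}[What is not proved]
Part of this economy comes from the change of statement. Pointwise summable complexes need not be coherent or bounded. Their holonomicity is \emph{defined} through the microsupport of the de Rham complex, and we give no algebraic characterization of it. We do not decide whether $\Sol$ is fully faithful on the summable modules with poles of \cite{Kuw}. We also treat only acute sectoroids.
\end{remark}

\begin{remark}[Earlier work]
Inverting the de Rham functor by tensoring with $\cO$, at the expense of coherence, is the idea of Deligne's unpublished theory of discontinuous crystals; see \cite{LS} for a $p$-adic descendant. The description of Tamarkin categories by complete almost modules is due to Vaintrob, Kuwagaki~\cite{KuwAlmost} and Kuwagaki--Zhang~\cite{KZ}. Proposition~\ref{prop:dictionary} is a version of it over $R$, which we prove directly. Exponential sheaves are treated in a similar spirit by Scholze~\cite{Sch}. The categories and functors that we compare are adapted from \cite{Kuw}.
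\end{remark}

Section 2 introduces the coefficient rings and proves their completeness. Section 3 removes the variable $t$ from the sheaf side, and Section 4 defines the functors. Theorems~\ref{thm:main}, \ref{thm:conn} and~\ref{thm:counter} are proved in Sections 5, 6 and 7, respectively.

Derived categories are unbounded. An unadorned $\otimes$ is the derived tensor product over $R$.

\section{Setup of structure sheaves}

\subsection{Subexponential functions}
A sectoroid is a union of open sectors in the oriented real blow-up of $\bC_\hbar$ at $0$. We fix a nonempty sectoroid $S$ which is acute, that is, contained in a sector of opening less than $\pi$. After a rotation, $|\arg\hbar|<\theta_0<\pi/2$ on $S$. Let $S^\circ$ be the part of $S$ where $\hbar\neq0$. We set
\[
\gamma:=\{c\in\bC\mid \Re(c/\hbar)\ge0\text{ on }S^\circ\},\qquad T^c:=e^{-c/\hbar},\qquad T:=T^1.
\]
Then $\gamma=\bR_{\ge0}a+\bR_{\ge0}b$ for a real basis $a,b$ of $\bC$, and $1\in\operatorname{Int}\gamma$. If $c\in\gamma\setminus\{0\}$, then $|\hbar|\Re(c/\hbar)$ has a positive lower bound on each compact subset of $S$.

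Let $E$ be a Fr\'echet space. We denote by $A(E)$ the space of holomorphic maps $f\colon S^\circ\to E$ such that
\begin{equation}\label{eq:seminorm}
\sup_{\hbar\in C\cap S^\circ}p(f(\hbar))\,e^{-\epsilon/|\hbar|}<\infty
\end{equation}
for every continuous seminorm $p$, every compact $C\subset S$, and every $\epsilon>0$. These suprema make $A(E)$ a Fr\'echet space. Requiring \eqref{eq:seminorm} for every $\epsilon\in\bR$ defines the subspace $V(E)$ of \emph{very rapidly decaying} maps. We set
\[
E^\hbar:=A(E)/V(E),\qquad R:=\bC^\hbar,\qquad K:=R[T^{-1}].
\]
Thus $E\mapsto E^\hbar$ is an additive functor from Fr\'echet spaces to $R$-modules. Since $T^cV(E)=V(E)$ for all $c\in\bC$, multiplication by $T^c$ is injective on $E^\hbar$ for $c\in\gamma$. The ring $K$ contains $T^c$ for all $c\in\bC$.

\begin{lemma}\label{lem:ML}
For $c\in\gamma\setminus\{0\}$, the derived limits along the inclusions are
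\[
\Rlim_n T^{nc}E^\hbar=0,\qquad \Rlim_n T^{-1/n}E^\hbar=E^\hbar.
\]
\end{lemma}
\begin{proof}
Choose $\kappa>1$ with $\kappa\theta_0<\pi/2$. For $\delta>0$, the function $\chi_\delta:=\exp(-\delta\hbar^{-\kappa})$ decays very rapidly and satisfies $|\chi_\delta|\le1$. As $\delta\to0$, it tends to $1$ uniformly away from $\hbar=0$. For $f\in A(E)$, the expression under the supremum in \eqref{eq:seminorm} tends to $0$ with $\hbar$. Hence $\chi_\delta f\to f$, and $V(E)$ is dense in $A(E)$.

It follows that $(T^{nc}A(E))_n$ and $(T^{-1/n}A(E))_n$ are towers of Fr\'echet spaces whose transition maps are continuous with dense image. By the Mittag-Leffler theorem, such towers have vanishing $\lim^1$. Their intersections are $V(E)$ and $A(E)$, respectively. Dividing by the constant tower $V(E)$ gives the result.
\end{proof}

In particular $E^\hbar=\varprojlim_n E^\hbar/T^nE^\hbar$, so the Novikov completion taken in \cite[\S4.5]{Kuw} changes nothing.

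Let $\cO$ be the sheaf associated with $U\mapsto\cO_M(U)^\hbar$, and set $\cD:=\cO\otimes_{\cO_M}\cD_M$. As $\hbar$ is a unit of $R$, this is also the ring generated by $\cO$ and the operators $\hbar\partial$.

\subsection{Completion}
The ideal $\fm:=\bigcup_nT^{1/n}R$ is an increasing union of free modules. Hence it is flat, and $\fm\otimes\fm=\fm^2=\fm$. We set
\[
Q:=\fm\otimes\bigl[R\to R[T^{-a}]\bigr]\otimes\bigl[R\to R[T^{-b}]\bigr],
\]
where each bracket is a complex in degrees $0$ and $1$. Each of the three factors maps to $R$, and this map becomes an isomorphism after tensoring with that factor. So the cone $Q'$ of $Q\to R$ satisfies $Q\otimes Q'=0$.

\begin{definition}
Let $F$ be an object of $D(R_M)$ or $D(\cD)$, and set $F^\wedge:=\cHom_R(Q,F)$. We call $F$ \emph{negligible} if $Q\otimes F=0$, and \emph{complete} if $F\to F^\wedge$ is an isomorphism. The quotients by the negligible objects are denoted by $\overline D(R_M)$ and $\overline D(\cD)$.
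\end{definition}

Both conditions are local and depend only on the underlying complex of $R$-modules. Negligibility can be tested on stalks.

\begin{lemma}\label{lem:completion}
The object $F^\wedge$ is complete, and $F\to F^\wedge$ has negligible cone. The quotient functor restricts to an equivalence from the complete objects to $\overline D$.
\end{lemma}
\begin{proof}
The fiber of $F\to F^\wedge$ is $G:=\cHom_R(Q',F)$. If we replace $F$ by $F^\wedge$, this fiber vanishes because $Q\otimes Q'=0$. So $F^\wedge$ is complete. For the same reason,
\[
\Hom(Q\otimes G,G)=\Hom(Q'\otimes Q\otimes G,F)=0.
\]
Thus $Q\otimes G\to G$ is zero. It becomes an isomorphism after tensoring with $Q$, so $Q\otimes G=0$. Finally, $\Hom(N,F^\wedge)=\Hom(Q\otimes N,F)=0$ for negligible $N$. Hence morphisms into complete objects are unchanged in the quotient.
\end{proof}

\begin{lemma}\label{lem:Ocomplete}
The modules $E^\hbar$ and the sheaf $\cO$ are complete.
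\end{lemma}
\begin{proof}
Lemma~\ref{lem:ML} says that $\RHom_R(R[T^{-c}],E^\hbar)=0$ for $c=a,b$, and that $\RHom_R(\fm,E^\hbar)=E^\hbar$. This proves the first claim.

Let $C^{q}(U)$ be the Fr\'echet space of smooth $(0,q)$-forms on $U$. The presheaves $A(C^q(-))$ and $V(C^q(-))$ are sheaves of $C^\infty_M$-modules. Hence $C^q(-)^\hbar$ is a sheaf with no higher cohomology on any open set. By the integral form of the Dolbeault lemma, restriction of the complex $0\to\cO_M(U)\to C^\bullet(U)$ from a ball to a smaller ball is null-homotopic through continuous linear operators. The homotopy survives the functor $(-)^\hbar$, so $C^\bullet(-)^\hbar$ resolves $\cO$. Therefore every $\mathrm R\Gamma(U,\cO)$ is a bounded complex of complete modules. Since completion commutes with $\mathrm R\Gamma(U,-)$, the sheaf $\cO$ is complete.
\end{proof}

\section{Sheaf quantization}

\subsection{Equivariant sheaves}
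Let $\bC^\gamma_t$ be the complex line with the topology having the sets $W_c:=c-\operatorname{Int}\gamma$ as a basis. When we convolve a sheaf on $M\times\bC_t^\gamma$ or take its microsupport, we first pull it back to the Euclidean topology.

\begin{definition}
A \emph{compatible equivariant sheaf} is a sheaf $\cE$ of $R$-modules on $M\times\bC^\gamma_t$ with an equivariant structure $e_c\colon\cE(W)\xrightarrow{\sim}\cE(W+c)$ for the discrete group $\bC$, subject to one condition: for $c\in\gamma$, the map $e_c$ followed by restriction to $W$ is multiplication by $T^c$.

We denote by $\Sh_S(M)$ the derived category of such sheaves, modulo the objects with $\cE\star\bC_\gamma=0$. Here $\bC_\gamma$ is the constant sheaf on $\gamma$, and $\star$ is convolution in $t$ with proper supports.
\end{definition}

By \cite[\S3]{GS}, a bounded complex is killed by $\star\,\bC_\gamma$ exactly when its microsupport avoids the open set
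\[
\Omega_\gamma:=\{(x,t;\xi,\tau)\mid\Re(c\tau)>0\text{ for all }c\in\gamma\setminus\{0\}\},
\]
and the cone of $\cE\star\bC_\gamma\to\cE$ always has this property. So our quotient is the microlocal one used in \cite[\S7]{Kuw}.

Let $1_S$ be the subsheaf of the constant sheaf $K$ on $\bC^\gamma_t$ associated with the presheaf $W_c\mapsto T^cR$, with $e_c$ acting by $T^c$. Its stalk at $t$ is the flat module $T^t\fm$. A section $\psi$ stands for the function $\psi e^{t/\hbar}$.

\begin{remark}\label{rem:compatible}
In \cite{Kuw}, compatibility is a property of objects of the derived category, whereas we impose it before deriving. Otherwise each nonzero additive map $\bC\to\bC$ twists the equivariant structure of $1_S^{\oplus2}$ into a self-extension of $1_S$ with no counterpart among $R$-modules. The proof of Theorem~\ref{thm:counter} does not depend on this choice.
\end{remark}

\subsection{Removing the extra variable}
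For a sheaf $F$ of $R$-modules on $M$, we set $\widetilde F:=F\boxtimes_R1_S$. This functor is exact.

\begin{proposition}\label{prop:dictionary}
For $F\in D(R_M)$ we have
\begin{equation}\label{eq:cutoff}
(\widetilde F\star\bC_\gamma)|_{t=0}\cong Q\otimes F.
\end{equation}
The functor $F\mapsto\widetilde F$ induces an equivalence $\overline D(R_M)\simeq\Sh_S(M)$, with inverse $\cE\mapsto\cE|_{t=0}$.
\end{proposition}
\begin{proof}
By base change and the projection formula, the left side of \eqref{eq:cutoff} is $F\otimes\mathrm R\Gamma_c(-\gamma,1_S)$. Let $\Lambda:=\bC[\bR_{\ge0}]$, and consider the sheaf of flat $\Lambda$-modules $L:=\bigoplus_{r\in\bR}\bC_{(-\infty,r)}$ on $\bR$. In the coordinates given by $a,b$, we have $1_S=(L\boxtimes_\bC L)\otimes_{\bC[\gamma]}R$. The complex $\mathrm R\Gamma_c((-\infty,0],\bC_{(-\infty,r)})$ is $\bC[-1]$ for $r\le0$ and zero for $r>0$. Hence
\[
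\mathrm R\Gamma_c((-\infty,0],L)\cong(\bC[\bR]/\bC[\bR_{>0}])[-1]\cong\bC[\bR_{>0}]\otimes_\Lambda\bigl[\Lambda\to\bC[\bR]\bigr].
\]
The K\"unneth formula now gives $\mathrm R\Gamma_c(-\gamma,1_S)\cong Q$, which proves \eqref{eq:cutoff}.

Let $\cE$ be a compatible equivariant sheaf, and set $F(U):=\cE(U\times W_0)$. The maps
\[
F(U)\otimes T^cR\to\cE(U\times W_c),\qquad f\otimes T^c\mapsto e_c(f)
\]
are bijective, and compatibility says that they commute with restrictions. So $\cE\cong\widetilde F$. For any $F$, we have $\widetilde F|_{t=0}=\fm\otimes F$ and $(\fm\otimes F)^\sim=\widetilde F$. Thus the two exact functors $\cE\mapsto\cE|_{t=0}$ and $F\mapsto\widetilde F$ have composites $\mathrm{id}$ and $\fm\otimes(-)$. The same holds on derived categories.

By \eqref{eq:cutoff} and equivariance, $\widetilde F\star\bC_\gamma=0$ if and only if $F$ is negligible. So both functors descend to the quotients. There they are mutually inverse, because $\fm\otimes F\to F$ has negligible cone.
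\end{proof}

As $R$ is complete, we obtain $\RHom(1_S,1_S)=R$. The ring $\cO_S^{\mathrm{de},\Lambda_0}$ is defined in \cite{Kuw} as the endomorphism ring of $1_S$, so in our setting it is just $R$. Moreover, the triangulated hull of $1_S$ consists of the objects $\widetilde P$ with $P$ a bounded complex of finite free $R$-modules.

\subsection{Non-conic microsupport}
For $\cE\in\Sh_S(M)$, let $\musupp(\cE)\subset T^*M$ be the image of $\mathrm{SS}(\cE\star\bC_\gamma)\cap\Omega_\gamma$ under $(x,t;\xi,\tau)\mapsto(x,\xi/\tau)$. For bounded $\cE$ one may use $\mathrm{SS}(\cE)$ instead.

\begin{definition}[{\cite[\S8.2]{Kuw}}]
An object $\cE$ is a \emph{sheaf quantization} if
\begin{enumerate}
\item $\musupp(\cE)$ is a Lagrangian subvariety which is algebraic, that is, locally defined by functions polynomial in $\xi$, and
\item the restriction of $\cE$ to each point of $M$ lies in the triangulated hull of $1_S$.
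\end{enumerate}
These objects form the full subcategory $\SQ_S(T^*M)$.
\end{definition}

\begin{example}
For a holomorphic function $\alpha$, let $S_\alpha$ be the pull-back of $1_S$ along the submersion $(x,t)\mapsto t+\alpha(x)$. It is a sheaf quantization, and $\musupp(S_\alpha)$ is the graph of $d\alpha$.
\end{example}

\section{Construction of the functors}

\subsection{De Rham functor}
The Spencer complex is a finite locally free resolution of the $\cD$-module $\cO$. Hence
\[
\dR(\cM):=\cHom_\cD(\cO,\cM)\cong\Omega_M^\bullet\otimes_{\cO_M}\cM.
\]
We set $\DR(\cM):=\dR(\cM)^\sim$. We have an adjunction
\begin{equation}\label{eq:adj}
\cO\otimes(-)\colon D(R_M)\rightleftarrows D(\cD)\colon\dR.
\end{equation}
Both functors, together with the unit and the counit, commute with $Q\otimes(-)$ and with taking stalks. In particular, the adjunction descends to the quotients $\overline D$.

\begin{lemma}[Poincar\'e lemma]\label{lem:poincare}
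The unit $F\to\dR(\cO\otimes F)$ is an isomorphism for every $F\in D(R_M)$.
\end{lemma}
\begin{proof}
On a ball $U$, radial integration contracts the complex $0\to\bC\to\Omega^\bullet_M(U)$ by continuous linear operators. Applying $(-)^\hbar$ shows that $R_M\to\dR(\cO)$ is a quasi-isomorphism. Represent $F$ by a K-flat complex. The unit is then this quasi-isomorphism tensored with $F$.
\end{proof}

\subsection{Solution functor}
In \cite[\S9]{Kuw}, one sets $\Sol(\cM):=\cHom_\cD(\cM,\cR)$. Here $\cR$ is the kernel of $\hbar\partial_t-1$ on the (completed) asymptotically expandable functions of $(x,t,\hbar)$, taken modulo very rapid decay.

By variation of constants, a germ $\psi$ of $\cR$ at $(x,0)$ equals $e^{(t-c)/\hbar}\psi|_{t=c}$ for small $c>0$. So it lies in $\fm\cO_x\,e^{t/\hbar}$. Conversely, every element of $\fm\cO_x\,e^{t/\hbar}$ decays exponentially near $t=0$, and so has the asymptotic expansion $0$. Thus $\cR=\widetilde\cO$. If $\cM$ is locally isomorphic to a bounded complex of finite free $\cD$-modules, it follows that
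\begin{equation}\label{eq:sol}
\Sol(\cM)\cong\cHom_\cD(\cM,\cO)^\sim\cong\DR(\cM^\vee),\qquad\cM^\vee:=\cHom_\cO(\cM,\cO).
\end{equation}
This applies to flat connections, by their Spencer resolutions.

\begin{example}\label{ex:exp}
Let $\cE^{\alpha/\hbar}:=\cO e^{\alpha/\hbar}$ be the connection $\hbar d+d\alpha$. The substitution $t\mapsto t+\alpha(x)$ preserves $\cR$ and intertwines $\hbar d$ with $\hbar d-d\alpha$. So Lemma~\ref{lem:poincare} gives
$\Sol(\cE^{\alpha/\hbar})\cong\DR(\cE^{-\alpha/\hbar})\cong S_\alpha$.
\end{example}

\section{The proof of the main theorem}

\subsection{Pointwise summability}
\begin{definition}\label{def:ps}
An object $\cM\in D(\cD)$ is \emph{pointwise summable} if it is complete and, for every $x\in M$, there are $P_x\in D(R)$ and an isomorphism
\begin{equation}\label{eq:ps}
Q\otimes\cM_x\cong Q\otimes\cO_x\otimes P_x\quad\text{in }D(\cD_x).
\end{equation}
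These objects form the full subcategory $D_{\mathrm{ps}}(\cD)$.

Such an object is \emph{holonomic} if each $P_x$ can be chosen to be a bounded complex of finite free $R$-modules, and $-\musupp(\DR(\cM))$ is an algebraic Lagrangian subvariety.
\end{definition}

If $\cM$ is locally a finite direct sum of exponential modules, then $-\musupp(\DR(\cM))$ is its usual characteristic variety, by Example~\ref{ex:exp}.

\begin{lemma}\label{lem:counit}
A complete object $\cM$ is pointwise summable if and only if the counit $\varepsilon_\cM\colon\cO\otimes\dR(\cM)\to\cM$ has negligible cone.
\end{lemma}
\begin{proof}
If the cone is negligible, take $P_x=\dR(\cM)_x$. Conversely, assume \eqref{eq:ps}. The stalk of $Q\otimes\varepsilon_\cM$ at $x$ is the counit for the $\cD_x$-module
\[
Q\otimes\cM_x\cong\cO_x\otimes(Q\otimes P_x).
\]
By Lemma~\ref{lem:poincare} and the triangle identity, the counit is an isomorphism on every module of the form $\cO_x\otimes P$. So $Q\otimes\varepsilon_\cM$ is an isomorphism.
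\end{proof}

In particular, $D_{\mathrm{ps}}(\cD)$ is a triangulated subcategory, and membership in it is a local condition.

\subsection{The equivalence}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the adjunction \eqref{eq:adj} between $\overline D(R_M)$ and $\overline D(\cD)$. Its unit is invertible by Lemma~\ref{lem:poincare}. Hence $\dR$ restricts to an equivalence from the objects with invertible counit to $\overline D(R_M)$. The former category is $D_{\mathrm{ps}}(\cD)$, by Lemmas~\ref{lem:completion} and~\ref{lem:counit}. The latter is $\Sh_S(M)$, by Proposition~\ref{prop:dictionary}. This proves the first assertion, and the inverse functor is
\[
\cE\longmapsto(\cO\otimes\cE|_{t=0})^\wedge.
\]

Let $\cM$ be pointwise summable. Applying $\dR$ to \eqref{eq:ps} gives $Q\otimes\dR(\cM)_x\cong Q\otimes P_x$. Conversely, such an isomorphism implies \eqref{eq:ps}, by Lemma~\ref{lem:counit}. So \eqref{eq:ps} holds exactly when the restriction of $\DR(\cM)$ to $x$ is isomorphic to $\widetilde{P_x}$. The stalk conditions in the definitions of holonomic objects and of sheaf quantizations therefore agree. The microsupport conditions agree by definition.
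\end{proof}

\begin{remark}[Strata]
For a locally closed subset $Z\subset M$, let $(-)_Z$ denote sheaf-theoretic restriction to $Z$ followed by extension by zero. It commutes with $\dR$. So if $\cM$ corresponds to $\cE$, then $(\cM_Z)^\wedge$ corresponds to $\cE_Z$. This operation takes the place of meromorphic extension. For instance, the object $\cF$ of Theorem~\ref{thm:counter} corresponds to the completed extension by zero of the connection $\cO\,x^{-1/\sqrt\hbar}$ on $\bC^\times$.
\end{remark}

\section{A sufficient condition for pointwise summability}

\begin{definition}
A \emph{bounded connection} is a $\cD$-module which is locally of the form $(\cO^r,\hbar d+\Omega)$, where the matrix of $1$-forms $\Omega$ has a representative with the following property. There is a constant $B$ such that, on each compact $C\subset S$, we have $\sup_x\|\Omega(x,\hbar)\|\le B$ once $|\hbar|$ is small enough.
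\end{definition}

This holds whenever $\Omega$ extends continuously to $\hbar=0$ with a limit independent of $\arg\hbar$. No condition is put on the eigenvalues of the limit.

\begin{proposition}\label{prop:gronwall}
A bounded connection $\cM$ of rank $r$ is pointwise summable, with $P_x=R^r$.
\end{proposition}
\begin{proof}
Completeness follows from Lemma~\ref{lem:Ocomplete}. To check \eqref{eq:ps}, we work on a coordinate ball centered at the given point $0$. Let $v=\sum x_i\partial_i$ be the Euler vector field, and let $Y(x,\hbar)$ be parallel transport along the segment from $0$ to $x$:
\[
\hbar\,v(Y)+(\iota_v\Omega)Y=0,\qquad Y(0,\hbar)=1.
\]
The matrix $Y$ is holomorphic and invertible. On each compact $C\subset S$, Gronwall's inequality gives, for small $|\hbar|$,
\begin{equation}\label{eq:gronwall}
\|Y^{\pm1}(x,\hbar)\|\le e^{B|x|/|\hbar|}.
\end{equation}

Set $\Omega':=Y^{-1}(\hbar\,dY+\Omega Y)$, so that $\iota_v\Omega'=0$. Its curvature is
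\[
\Theta:=\hbar\,d\Omega'+\Omega'\wedge\Omega'=Y^{-1}(\hbar\,d\Omega+\Omega\wedge\Omega)Y.
\]
It decays very rapidly, by flatness over $\cO$ and \eqref{eq:gronwall}. Cartan's formula gives $\hbar\,\mathrm{Lie}_v\Omega'=\iota_v\Theta$. Hence $\hbar\Omega'=\int_0^1m_u^*(\iota_v\Theta)\,du/u$, where $m_u(x)=ux$. So $\Omega'$ decays very rapidly too.

For real $c>0$ we have $|T^c|\le e^{-c\cos\theta_0/|\hbar|}$. By \eqref{eq:gronwall}, the matrices $T^cY^{\pm1}$ are subexponential on a small ball depending on $c$. Thus their entries lie in the stalk $\cO_0$ for \emph{every} $c>0$. Multiplication by $Y$ is therefore a bijection $\fm\cO_0^r\to\fm\cM_0$. It is $\cD_0$-linear because $\Omega'$ decays very rapidly. Since $\fm\cO_0=\fm\otimes\cO_0$, tensoring with $Q$ gives \eqref{eq:ps}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
The complexes lying locally in the hull of bounded connections are pointwise summable, by Proposition~\ref{prop:gronwall} and Lemma~\ref{lem:counit}. The functor $\cM\mapsto\cM^\vee$ preserves them and is an involution on them, as both claims can be checked locally on connections. So $\Sol$ is fully faithful on them, by \eqref{eq:sol} and Theorem~\ref{thm:main}.

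By Example~\ref{ex:exp}, $\Sol$ sends the hull of the $\cE^{\alpha/\hbar}$ to the hull of the $S_\alpha$. Conversely, suppose that $\cE$ lies locally in the latter. Write $\cE\cong\DR(\cN)$ with $\cN$ pointwise summable. Theorem~\ref{thm:main}, applied to small open sets, shows that $\cN$ lies locally in the hull of the $\cE^{-\alpha/\hbar}$. Then $\cE\cong\Sol(\cN^\vee)$.
\end{proof}

\section{A counterexample}
We now prove Theorem~\ref{thm:counter}, with $M$ and $S$ as in its statement.

\subsection{The object}
We set
\[
s:=\hbar^{-1/2},\qquad\Psi:=e^{2\pi is}.
\]
Both $\Psi$ and $\Psi^{-1}$ are subexponential, so $\Psi\in R^\times$. Let $L_\Psi$ be the local system on $\bC^\times$ with stalk $R$ and monodromy $\Psi$. Such local systems are explicitly allowed in \cite[\S9.6]{Kuw}. We set $\cF:=(j_!L_\Psi)^\sim$, where $j\colon\bC^\times\hookrightarrow\bC$.

The restriction of $\cF$ to a point is $1_S$ or $0$. Over $\bC^\times$, the set $\musupp(\cF)$ is the zero section. Its fiber over $0$ contains $0$, since microsupports are closed. This fiber is stable under $\bC^\times$, since $\cF$ is isomorphic to its pull-back under each map $x\mapsto\lambda x$. So $\musupp(\cF)$ is $\{\xi=0\}$ or $\{x\xi=0\}$, and in either case $\cF$ is a sheaf quantization.

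\subsection{Monodromy over a field}
Let $\ell$ be the ray $\arg\hbar=\pi/8$, and fix a nonprincipal ultrafilter on $\mathbb N$. Let $\omega=(\hbar_n)$ be a sequence tending to $0$ on $\ell$. Consider the ring of complex sequences $(z_n)$ such that, for some $B$, the bound $|z_n|\le e^{B/|\hbar_n|}$ holds for almost all $n$. Let $\bK_\omega$ be its quotient by the sequences for which this holds for every $B\in\bR$. This is Robinson's asymptotic field. It is a field because a nonzero element is bounded below by some $e^{-B/|\hbar_n|}$ for almost all $n$. Evaluation makes it a $K$-algebra.

We define an exact functor
\[
\Phi_\omega(\cE):=\bK_\omega\otimes\bigl((\cE\star\bC_\gamma)|_{t=0}\bigr)^\wedge.
\]
It ignores the equivariant structure, so it is also defined on the category of \cite{Kuw}. By \eqref{eq:cutoff}, it sends $\widetilde F$ to $\bK_\omega\otimes F^\wedge$. Hence $\Phi_\omega(\cF)|_{\bC^\times}$ is the rank one local system with monodromy $\Psi$.

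Let $\cM$ be a bounded connection. The matrices $Y$ from the proof of Proposition~\ref{prop:gronwall} show that the flat sections of $\cM[T^{-1}]$ form a local system of free $K$-modules. Locally, $T^cY$ and $T^cY^{-1}$ are morphisms $\cO^r\rightleftarrows\cM$ with composites $T^{2c}$. It follows that $\Phi_\omega\Sol(\cM)$ is the dual of that local system, with scalars extended to $\bK_\omega$.

This uses only that $\Sol$ is $R$-linear and local on $M$, and that it sends $\cO$ to the constant object $1_S$. In particular, it is unaffected by the extension of scalars to $\cO^{\mathrm{de},\Lambda_0}_S$ in \cite[\S9.2]{Kuw}.

\subsection{Failure of essential surjectivity}
We recall what summability \cite[\S13.1]{Kuw} requires near $0\in\bC$. On a small punctured disk, a summable object is a finite extension of shifts of bounded connections. Each of these either has no pole at $0$, and then has trivial monodromy, or comes from a module $\cM=\cM(*0)$ with the following property:
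\begin{quote}
$(*)$ On small sectors at $x=0$ covering all directions, $\cO^{\mathrm{mod}}\otimes_\cO\cM$ has a basis $w_1,\dots,w_r$ with $\partial_xw_i=\hbar^{-1}\alpha_i'w_i$.
\end{quote}
The $\alpha_i'$ are the branches of the characteristic variety, listed with multiplicity. They are convergent Puiseux series independent of $\hbar$. The ring $\cO^{\mathrm{mod}}$ is $\cG\otimes_{\bC\{x\}}\cO_0$, where $\cG$ consists of the germs of moderate holomorphic functions of $x$ on sectors around the given direction \cite[\S4.8]{Kuw}. The source of \eqref{eq:original} is generated by the summable objects.

\begin{lemma}\label{lem:eigen}
Assume $(*)$, and let $\mu$ be the monodromy of the flat sections of $\cM[T^{-1}]$. Every eigenvalue $\nu$ of $\mu$ in an algebraic closure of $\bK_\omega$ satisfies
\begin{equation}\label{eq:eigen}
\nu^m=\lambda e^{\beta/\hbar}\quad\text{for some }m\ge1,\ \lambda\in\bC^\times,\ \beta\in\bC.
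\end{equation}
\end{lemma}
\begin{proof}
Choose $m$ such that the field $k:=\bC\{x^{1/m}\}[x^{-1}]\subset\cG$ contains every $\alpha'_i$. Set $N:=k\otimes_{\bC\{x\}}\cM_0$ and $\nabla_i:=\partial_x-\alpha_i'/\hbar$. Write $w_i=\sum_lg_l\otimes n_l$ in $\cG\otimes_kN$, with finitely many $g_l$ linearly independent over $k$. (If the tensor product is sheafified in $\hbar$, first restrict to a small sector around $\ell$. The field $\bK_\omega$ sees only this germ.) Then
\[
\sum_lg_l'\otimes n_l+\sum_lg_l\otimes\nabla_in_l=0.
\]
Applying $k$-linear forms on $\cG$ dual to the $g_l$, we see that the $k$-span $N_i$ of the $n_l$ is stable under $\nabla_i$.

So $w_i$ is a flat section of $N_i$, which is an ordinary meromorphic connection of finite rank over $k$, with no parameter. The monodromy of $N_i$ along $m$ turns around $x=0$ is an invertible complex matrix. Let $q_i\in\bC[X]$ be its characteristic polynomial, and let $\beta_i$ be the period of $d\alpha_i$ along the same loop. Then $q_i(e^{\beta_i/\hbar}\mu^m)$ kills the flat section $e^{-\alpha_i/\hbar}w_i$ of $\cM[T^{-1}]$. These sections form a basis, so $\prod_iq_i(e^{\beta_i/\hbar}\mu^m)=0$.
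\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}, part 1]
Consider the objects $\cE$ such that, on some punctured disk, the cohomology sheaves of $\Phi_\omega(\cE)$ are local systems of finite rank whose monodromy eigenvalues satisfy \eqref{eq:eigen}. This class is closed under shifts, cones and direct summands. Condition \eqref{eq:eigen} is stable under $\nu\mapsto\nu^{-1}$, so by Lemma~\ref{lem:eigen} the class contains the image of \eqref{eq:original}.

On the other hand, along $\ell$ we have
\[
\log|\Psi^m\lambda^{-1}e^{-\beta/\hbar}|=2\pi m\sin(\pi/16)\,|\hbar|^{-1/2}+c_1|\hbar|^{-1}+c_2
\]
with real constants $c_1,c_2$. This tends to $+\infty$ or $-\infty$. So $\Psi$ does not satisfy \eqref{eq:eigen}, and $\cF$ is not in the class.
\end{proof}

For part 2, we replace $\cO^{\mathrm{mod}}$ on a sector $\Sigma$ by $\cO_b(\Sigma)^\hbar[x^{-1}]$, where $\cO_b(\Sigma)$ is the Banach space of bounded holomorphic functions on $\Sigma$.

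\begin{proof}[Proof of Theorem~\ref{thm:counter}, part 2]
Let $\cM$ satisfy $(*)$ in this sense. In a basis over $\cO(*0)$, its flat sections solve a system $y'=Hy$. Set $f:=\tr H+\hbar^{-1}\sum_i\alpha_i'$, which is single-valued and meromorphic in $x$. On each sector, $g:=\det(w_1,\dots,w_r)$ is a unit of $\cO^{\mathrm{mod}}$ with $g'=fg$.

Choose representatives, and fix a small $\rho_0>0$. Let $\hbar\to0$ on $\ell$, and put $\rho:=e^{-1/|\hbar|}$. On $\rho\le|x|\le\rho_0$, any fixed power of $x^{-1}$ is at most exponentially large in $1/|\hbar|$. So, uniformly on this region, $\log|g|=O(1/|\hbar|)$ and $g'/g-f$ decays very rapidly. Finitely many sectors cover all directions $\vartheta$. Hence, uniformly in $\vartheta$,
\[
\Re\int_{\rho e^{i\vartheta}}^{\rho_0e^{i\vartheta}}f\,dx=O(1/|\hbar|).
\]
The mean of the left side over $\vartheta$ is $\log(\rho_0/\rho)\Re\Res f$. So $\Re\Res f$ is bounded.

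Set $\sigma:=\Res\tr H$. By Liouville's formula, we obtain
\begin{equation}\label{eq:det}
\det\mu=e^{2\pi i\sigma}\text{ in every }\bK_\omega,\qquad \Re\sigma=c/|\hbar|+O(1),
\end{equation}
where $c\in\bR$, and $\sigma$ is a continuous function on $\ell$ independent of $\omega$.

Consider the alternating product of the determinants of monodromy on the cohomology sheaves of $\Phi_\omega(\cE)$. It is multiplicative in exact triangles. So it has the form \eqref{eq:det} for every $\cE$ in the image of the triangulated category generated by the summable objects. For $\cF$ it equals $\Psi$.

For any $\sigma$ as in \eqref{eq:det}, the continuous function $\Re(s-\sigma)$ tends to $+\infty$ or $-\infty$ along $\ell$. We can therefore choose $\omega$ on which it takes values in $\frac12+\bZ$. Then $\Psi e^{-2\pi i\sigma}$ is negative on $\omega$, and so differs from $1$ in $\bK_\omega$.
\end{proof}

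\subsection{Failure of fullness}
Finally, one might simply declare $\cN:=\cO(*0)\,x^s$ to be summable. The obstruction to this is that $s$ takes the integer value $n$ at $\hbar=n^{-2}$.

\begin{proof}[Proof of Theorem~\ref{thm:counter}, part 3]
We first record two facts about $R$.

The element $s-n$ is a unit for each $n\in\bZ$. Indeed, it has at most one zero $\hbar_0$ in $S^\circ$, and this zero is simple. If there is none, $1/(s-n)$ is subexponential. Otherwise $(1-\chi_1/\chi_1(\hbar_0))/(s-n)$ is an inverse, with $\chi_1$ as in the proof of Lemma~\ref{lem:ML}.

The element $1-\Psi$ is not a zero divisor. Indeed, $|\Psi|$ tends to $0$ or $\infty$ on each non-real ray. So if $h$ is subexponential and $(1-\Psi)h$ decays very rapidly, then $h$ decays very rapidly on those rays. The Phragm\'en--Lindel\"of principle, applied to $e^{c/\hbar}h$ for every $c>0$, gives $h=0$ in $R$.

Next we claim that $\cD/\cD(x\partial-s)\to\cN$, $1\mapsto x^s$, is an isomorphism. This is clear away from $0$. We have $\cO_0=R\oplus x\cO_0$, and $x\partial^n\equiv(s-n+1)\partial^{n-1}$ in the quotient. So its stalk at $0$ is spanned by $\cO_0$ and the $R\partial^n$ with $n\ge1$. The image of $\partial^n$ is $s(s-1)\cdots(s-n+1)x^{s-n}$, whose coefficient is a unit. Since $\cO_0[x^{-1}]=\cO_0\oplus\bigoplus_{n\ge1}Rx^{-n}$, the claim follows. Hence
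\[
F:=\cHom_\cD(\cN,\cO)\cong\bigl[\cO\xrightarrow{\,x\partial-s\,}\cO\bigr].
\]

Let $\mathcal C$ be the cone of $1-\Psi$ acting on $\cO(*0)/\cO=\cD/\cD x$. It belongs to the given subcategory. Since $x$ acts invertibly on $\cN$, we have
\begin{equation}\label{eq:vanish}
\RHom_\cD(\mathcal C,\cN)=0.
\end{equation}
The complex $G:=\cHom_\cD(\mathcal C,\cO)$ is the skyscraper sheaf $R/(1-\Psi)$ at $0$, placed in degree $2$.

For $g\in\cO_0$, integrate once around a small circle, starting at $x=\rho>0$:
\[
I(g):=\int_{\rho}^{\rho e^{2\pi i}}g(x,\hbar)\,x^{-s-1}\,dx\ \in R/(1-\Psi).
\]
Changing $\rho$ changes the integral by a multiple of $\Psi^{-1}-1$, so $I$ is well defined. If $g=(x\partial-s)h$, the integral equals $h(\rho)\rho^{-s}(\Psi^{-1}-1)$, so $I(g)=0$. Thus $I$ defines a morphism $F\to G[1]$.

For $g=1/(1-x)$, the integral takes the value $2\pi i$ at every $\hbar=n^{-2}$. In contrast, every element of $(1-\Psi)A(\bC)+V(\bC)$ tends to $0$ along this sequence. So the morphism is nonzero on $H^1$.

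Both $F$ and $G$ are complete, by Lemma~\ref{lem:Ocomplete}. By \eqref{eq:cutoff}, the morphism $F\to G[1]$ is recovered from $\widetilde F\to\widetilde G[1]$ by applying $((-\star\bC_\gamma)|_{t=0})^\wedge$. We therefore have a nonzero morphism $\Sol(\cN)\to\Sol(\mathcal C)[1]$. By \eqref{eq:vanish}, it does not come from a morphism of $\cD$-modules.
\end{proof}

\end{document}
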